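\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}

\title{Sublinear Collinear Sets at Treewidth Four via\\ Connected 2-Colorings of Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We show that there are $n$-vertex planar graphs of treewidth $4$ in which no planar straight-line drawing has more than $O(n(\log\log n)^2/\log n)$ collinear vertices. A linear number of collinear vertices was known to be always achievable for treewidth at most $3$, and not for treewidth $5$, so this settles the one remaining case. The proof bounds the surplus that a $2$-coloring with connected color classes can collect inside nested cycles. We also show that every triangulation of treewidth at most $4$ has a Hamiltonian dual. Hence the obstruction behind the earlier upper bounds does not occur at treewidth $4$.
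\end{abstract}

\section{Introduction}

A set $S$ of vertices of a planar graph $G$ is \emph{collinear} if some planar straight-line drawing of $G$ has all of $S$ on one line. It is \emph{free} if, for every set $P$ of $|S|$ points, some planar straight-line drawing of $G$ maps $S$ onto $P$. Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote~\cite{free} proved that the two notions coincide. Large free sets give bounds for untangling, universal point subsets, column planarity, and partial simultaneous embeddings. We refer to the survey by Dujmovi\'c and Morin~\cite{survey}.

Every $n$-vertex planar graph has a free set of size $\Omega(\sqrt n)$~\cite{untangle}. On the other hand, Ravsky and Verbitsky~\cite{rv} showed that some planar graphs have only collinear sets of size $O(n^{0.986})$. This raises the question of which classes of planar graphs have free sets of linear size.

In terms of treewidth, all cases but one have been answered. Ravsky and Verbitsky~\cite{rv} proved a linear bound for treewidth $2$, and Da Lozzo, Dujmovi\'c, Frati, Mchedlidze, and Roselli~\cite{many} proved the bound $\lceil (n-3)/8\rceil$ for treewidth $3$. No linear bound holds for treewidth $5$; see~\cite{many,survey}. These papers leave the following question open: Does every planar graph of treewidth $4$ have a collinear set of linear size? We prove that the answer is negative:

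\begin{theorem}\label{th:main}
For every sufficiently large $n$, there is an $n$-vertex planar graph of treewidth at most $4$ whose collinear sets all have size $O(n(\log\log n)^2/\log n)$.
\end{theorem}

The earlier upper bounds rest on one observation~\cite{rv}. A line through $k$ vertices of a triangulation yields a cycle of length $\Omega(k)$ in the dual graph. It then suffices to take triangulations whose duals have only short cycles, such as those of Gr\"unbaum and Walther~\cite{gw}. Theorem~\ref{th:dual} below shows that there are no such triangulations of treewidth $4$.

We study $2$-colorings instead. All graphs are simple, and a \emph{triangulation} is a maximal plane graph with at least three vertices. A coloring of its vertices in black and white is \emph{connected} if each color class is non-empty and induces a connected graph. A vertex is \emph{caressed} if the color changes exactly twice in the cyclic order of its neighbors. This notion is due to Dujmovi\'c and Morin~\cite{dm}, who state it for cycles in the dual. We show the following:

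\begin{theorem}\label{th:coloring}
For every integer $\ell\geq 2$, there is a triangulation of treewidth at most $4$ with $n_\ell$ vertices, where $\log n_\ell=\Theta(2^\ell\ell^2)$, in which every connected coloring has $O(n_\ell/2^\ell)$ caressed vertices.
\end{theorem}

Theorem~\ref{th:coloring} implies Theorem~\ref{th:main}, as follows.

\medskip\noindent{\bf Proof of Theorem~\ref{th:main}:}
Consider a planar straight-line drawing of the triangulation in Theorem~\ref{th:coloring} and a line, which we take to be horizontal. Color black the vertices strictly above the line, and color white all the others. Each inner vertex of the drawing has a strictly higher neighbor and a strictly lower neighbor. So every black vertex reaches an outer vertex along a rising black path, and every white vertex reaches an outer vertex along a falling white path. The three outer vertices are pairwise adjacent, hence each color class induces a connected graph.

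If an inner vertex lies on the line, then it has neighbors of both colors, and its black neighbors are consecutive around it. Thus the coloring is connected and the vertex is caressed. It follows that the line contains $O(n_\ell/2^\ell)$ vertices.

Given $n$, take the largest $\ell$ with $n_\ell\leq\sqrt n$. Then $\log n=\Theta(2^\ell\ell^2)$, so $2^\ell=\Theta(\log n/(\log\log n)^2)$. Take $\lfloor n/n_\ell\rfloor$ disjoint copies of the triangulation and add fewer than $\sqrt n$ isolated vertices to reach $n$ vertices. Every collinear set of this graph has size $O(n/2^\ell)+\sqrt n$. \qed

\medskip
The proof of Theorem~\ref{th:coloring} resembles, in its accounting, an argument of Angelini, Evans, Frati, and Gudmundsson~\cite{aefg}. They find a large induced outerplane subgraph by $2$-coloring a triangulation along nested cycles. Each enclosed piece has a \emph{surplus}, which is bounded in terms of the colors on its boundary. A vertex of an enclosing cycle is given up only when the surplus inside pays for it. Our accounting bounds a different surplus from above. We design nested $4$-cycles across which the surplus of \emph{every} connected coloring decays, because avoiding the decay costs at least as much as it gains. The outer recursion, which substitutes a graph into triangular faces, is the standard one~\cite{gw,rv}.

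Our last result complements Theorem~\ref{th:main}:

\begin{theorem}\label{th:dual}
The vertex set of every triangulation of treewidth at most $4$ can be partitioned into two sets that induce trees. Consequently, its dual is Hamiltonian.
\end{theorem}

Dujmovi\'c and Morin~\cite{dm} proved that a triangulation of maximum degree $\Delta$ whose dual has a cycle of length $k$ has a collinear set of size $\Omega(k/\Delta^4)$. By Theorem~\ref{th:dual}, triangulations of treewidth at most $4$ and bounded degree therefore do have free sets of linear size. Our examples also show that the dependence on $\Delta$ cannot be removed altogether, contrary to Conjecture~1 in~\cite{dm}.

\section{Proof of Theorem~\ref{th:coloring}}

Fix $\ell\geq2$ and let $m=2^\ell$. We construct triangulations $G_0,G_1,\dots,G_m$, the last of which proves the theorem. To \emph{fill} a face with a plane graph means to identify the boundary of the face with the outer cycle of that graph. We use four building blocks.

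A \emph{strip} of length $k\geq 2$ has two \emph{poles} $x$ and $y$, and vertices $z_0,\dots,z_k$, each adjacent to both poles. Its inner faces are $(x,z_{i-1},y,z_i)$, for $1\leq i\leq k$. Its outer cycle is $(x,z_0,y,z_k)$.

A \emph{spindle} is a strip together with the edges $z_{i-1}z_i$, for $1\leq i\leq k$. The vertices $z_1,\dots,z_{k-1}$ of a spindle are its \emph{beads}.

A \emph{gate} has outer cycle $(p,s,r,t)$ and inner vertices $q,u,v$; see Fig.~\ref{fig:gate}. Its inner faces are the quadrilateral $(u,p,v,q)$, called the \emph{hole}, and the six triangles
\[
psu,\quad qsu,\quad ptv,\quad qtv,\quad sqr,\quad tqr .
\]
We call $r$ the \emph{tail} of the gate.

A \emph{$j$-pack} of a triangulation $K$ is obtained from a triangle as follows. Insert $j$ vertices one at a time, each into an inner face and joined to the three vertices of that face. Then fill $j$ of the $2j+1$ inner faces with copies of $K$.

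\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85,every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=13pt}]
\fill[gray!30] (0,1.9)--(-0.75,0.4)--(0,-0.8)--(0.75,0.4)--cycle;
\node (p) at (0,1.9) {$p$};
\node (s) at (-3,0) {$s$};
\node (t) at (3,0) {$t$};
\node (r) at (0,-1.9) {$r$};
\node (q) at (0,-0.8) {$q$};
\node (u) at (-0.75,0.4) {$u$};
\node (v) at (0.75,0.4) {$v$};
\draw (p)--(s)--(r)--(t)--(p) (s)--(q)--(t) (q)--(r)
      (p)--(u)--(q)--(v)--(p) (s)--(u) (t)--(v);
\end{tikzpicture}
\caption{A gate with tail $r$. The hole (gray) is filled with a lens whose poles are $u$ and $v$. Each of the six triangles is filled with a pack.}
\label{fig:gate}
\end{figure}

Given a triangulation $K$ and an integer $w\geq1$, we define \emph{lenses} $L_0,\dots,L_\ell$, each bounded by a $4$-cycle with two opposite poles. The lens $L_0$ is a spindle with $w$ beads. The lens $L_{h+1}$ is obtained from a strip of length $2m$ with poles $x$ and $y$ in three steps:
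\begin{itemize}
\item[(i)] Fill the $i$-th inner face with a gate, so that $\{p,r\}=\{x,y\}$ and $\{s,t\}=\{z_{i-1},z_i\}$. The tail is $x$ for odd $i$ and $y$ for even $i$.
\item[(ii)] Fill the hole of each gate with a copy of $L_h$ whose poles are $u$ and $v$.
\item[(iii)] Fill each of the six triangles of each gate with an $m^h$-pack of $K$.
\end{itemize}
All inner faces of a lens are triangles, and its outer cycle has no chord.

Let $M=(2m)^\ell$ be the number of copies of $L_0$ in $L_\ell$, and let $N$ be the number of copies of $K$ in $L_\ell$. The number $N_h$ of copies of $K$ in $L_h$ satisfies $N_0=0$ and $N_{h+1}=2m(N_h+6m^h)$. Hence $N_h=12(1-2^{-h})(2m)^h$, and
\[
6M\leq N\leq 12M .
\]

Let $G_0$ be a triangle. For $d\geq0$, let $G_{d+1}$ be the lens $L_\ell$ built with $K=G_d$ and $w=N^d$, together with an edge that joins its poles in the outer face. The spindles and beads of $G_{d+1}$ include those inside the copies of $G_d$.

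Given a coloring, a lens is \emph{split} if its poles have different colors. A bead is \emph{active} if its spindle is split. We have the following:

\begin{lemma}\label{le:main}
For every $d\geq0$, every connected coloring of $G_d$ has at most $F_d=(1+1/m)^dN^d$ active beads.
\end{lemma}

To derive Theorem~\ref{th:coloring} from Lemma~\ref{le:main}, we need two simple facts.

\begin{lemma}\label{le:treewidth}
Every $G_d$ has treewidth at most $4$.
\end{lemma}

\begin{proof}
A strip or spindle has a path decomposition with bags $\{x,y,z_{i-1},z_i,z_k\}$, for $1\leq i\leq k$. The first bag contains the outer cycle, and every inner face lies in a bag. A gate has a path decomposition with bags
\[
\{p,r,s,t,q\},\quad \{p,q,s,t,u\},\quad \{p,q,t,u,v\}.
\]
Again, the first bag contains the outer cycle and every inner face lies in a bag. A pack of $K$ has treewidth at most $4$ if $K$ does, since it arises from copies of $K_4$ and of $K$ by gluing along triangles.

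Whenever a face is filled, join a bag containing that face to a bag containing the outer cycle of the inserted graph. By induction, this gives a tree decomposition of $L_\ell$ of width at most $4$ with both poles in one bag. It is also a tree decomposition of $G_{d+1}$. \qed
\end{proof}

\begin{lemma}\label{le:spindle}
In a connected coloring of $G_d$, a spindle that is not split has at most four caressed beads.
\end{lemma}

\begin{proof}
Say that the poles are white. The color changes at most twice along $z_0,\dots,z_k$. Otherwise, four of these vertices have alternating colors, and the two white ones form with the poles a white cycle that separates the two black ones.

If $z_{i-1}$ and $z_{i+1}$ have the same color, then the color changes zero or four times around $z_i$. So every caressed bead is an end-vertex of one of the at most two bichromatic edges $z_{i-1}z_i$. \qed
\end{proof}

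Lemmas~\ref{le:main}--\ref{le:spindle} imply Theorem~\ref{th:coloring} by the following count in $G_m$.
\begin{itemize}
\item The number $b_d$ of beads of $G_d$ satisfies $b_0=0$ and $b_{d+1}=Nb_d+MN^d$. Hence $b_m=mMN^{m-1}=\Theta(mN^m)$.
\item The number of spindles is $M(1+N+\dots+N^{m-1})\leq N^m$.
\item Let $a_d$ be the number of inner vertices of $G_d$ that are not beads. Outside the copies of $G_d$, the graph $G_{d+1}$ has at most $2M$ gates. Each accounts for $q$, $u$, $v$, and one strip vertex. The packs have $N$ inserted vertices in total. Hence $a_{d+1}\leq Na_d+3N$ and $a_m\leq 6N^m$.
\end{itemize}
Thus $G_m$ has $n_\ell=\Theta(mN^m)$ vertices. Since $\log N=\Theta(\ell^2)$, we get $\log n_\ell=\Theta(2^\ell\ell^2)$. In a connected coloring, the caressed vertices comprise at most $F_m\leq 3N^m$ active beads, at most $4N^m$ other beads, and at most $6N^m+3$ further vertices. The total is $O(n_\ell/m)$, as required.

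It remains to prove Lemma~\ref{le:main}. We first study a single gate. A triangle is \emph{mixed} if it has vertices of both colors. A gate is \emph{open} if $u$ and $v$ have different colors and all six of its triangles are mixed. In the next two lemmas, we fix a connected coloring of a graph $G_d$.

\begin{lemma}\label{le:gate}
Consider an open gate.
\begin{itemize}
\item[(a)] If $p$ and $r$ have different colors, then $s$ and $t$ have the color of $r$.
\item[(b)] If $p$ and $r$ have the same color, then the gate contains a monochromatic path from $p$ to $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $p$ and $q$ have different colors. As both $psu$ and $qsu$ are mixed, $s$ and $u$ have different colors. Likewise, $t$ and $v$ have different colors. Since $u$ and $v$ differ, so do $s$ and $t$. As both $sqr$ and $tqr$ are mixed, $q$ and $r$ have different colors. Hence $r$ has the color of $p$, and one of the paths $(p,s,r)$ and $(p,t,r)$ is monochromatic.

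Suppose next that $p$ and $q$ have the same color, say white. By the symmetry of the gate, we may assume that $u$ is white and $v$ is black. As $psu$ is mixed, $s$ is black. Then $t$ is black too, as otherwise the white cycle $(p,u,q,t)$ would separate $v$ from $s$. If $r$ is black, this proves~(a). If $r$ is white, then the path $(p,u,q,r)$ proves~(b). \qed
\end{proof}

\begin{lemma}\label{le:open}
Among the $2m$ gates inserted in step (i) into a copy of $L_{h+1}$, at most $m$ are open if that copy is split, and at most $3$ are open otherwise.
\end{lemma}

\begin{proof}
Suppose that the lens is split. Gates $2j-1$ and $2j$ share the vertex $z_{2j-1}$, and their tails have different colors. By Lemma~\ref{le:gate}(a), they are not both open. Hence at most $m$ gates are open.

Suppose that both poles are white, say, and that gates $i_1<i_2<i_3<i_4$ are open. By Lemma~\ref{le:gate}(b), each of gates $i_1$ and $i_3$ contains a white path between the poles. These two gates share only the poles, so the paths form a white cycle. This cycle separates the inner vertices of gate $i_2$ from those of gate $i_4$. However, every open gate has a black inner vertex, namely $u$ or $v$. This contradicts the connectivity of the black class. \qed
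\end{proof}

We now prove Lemma~\ref{le:main} by induction on $d$. The graph $G_0$ has no beads. Assume the lemma for $G_d$, and fix a connected coloring of $G_{d+1}$.

Each copy of $G_d$ is attached to the rest of $G_{d+1}$ along a triangle. So a monochromatic path that leaves the copy and returns to it can be shortened along that triangle. Hence the coloring of the copy is either connected or monochromatic. In both cases the copy has at most $F_d$ active beads.

Let $X$ be one of the lenses, packs, or filled gates used to assemble $G_{d+1}$ from copies of $G_d$. Let $\alpha(X)$ be the number of active beads in $X$, and let $\nu(X)$ be the number of copies of $G_d$ in $X$. The \emph{surplus} of $X$ is
\[
\sigma(X)=\frac{\alpha(X)}{F_d}-\nu(X).
\]
The surplus of a copy of $L_{h+1}$ is the sum of the surpluses of its $2m$ filled gates. The surplus of a filled gate is the sum of the surpluses of its lens and of its six packs. Every pack has surplus at most $0$, and a monochromatic $j$-pack has surplus $-j$. Let
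\[
\beta_h=\frac3m\bigl((2m)^h-m^h\bigr),\qquad\text{so that}\qquad \beta_0=0,\quad \beta_{h+1}=2m\beta_h+3m^h .
\]

\begin{lemma}\label{le:surplus}
For $0\leq h\leq\ell$, a copy of $L_h$ has surplus at most $\beta_h+m^h$ if it is split, and at most $\beta_h$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $h$. A copy of $L_0$ has $N^d\leq F_d$ beads, and they are active only if it is split. This proves the case $h=0$.

Consider a filled gate of a copy of $L_{h+1}$. We distinguish three cases.
\begin{itemize}
\item \emph{The lens in the hole is not split.} Then the gate has surplus at most $\beta_h$.
\item \emph{The lens in the hole is split, but the gate is not open.} Then one of the six triangles is monochromatic, say white. One of $u$ and $v$ is black, and it lies outside this triangle. Since the black class is connected, no black vertex lies inside the triangle. So the pack in this triangle has surplus $-m^h$, and the gate has surplus at most $(\beta_h+m^h)-m^h=\beta_h$.
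\item \emph{The gate is open.} Then it has surplus at most $\beta_h+m^h$.
\end{itemize}
Now sum over the $2m$ gates and apply Lemma~\ref{le:open}. A split copy of $L_{h+1}$ has surplus at most $2m\beta_h+m\cdot m^h\leq\beta_{h+1}+m^{h+1}$. A copy that is not split has surplus at most $2m\beta_h+3m^h=\beta_{h+1}$. \qed
\end{proof}

Since $m^\ell=M/2^\ell=M/m$, Lemma~\ref{le:surplus} gives
\[
\sigma(L_\ell)\leq \beta_\ell+m^\ell\leq\frac{3M}{m}+\frac Mm\leq\frac Nm .
\]
Hence $G_{d+1}$ has at most $F_d(N+N/m)=F_{d+1}$ active beads. This completes the proof of Lemma~\ref{le:main}, and thus of Theorem~\ref{th:coloring}.

\section{Proof of Theorem~\ref{th:dual}}

A \emph{disc} is a plane graph that is bounded by a cycle of length $3$ or $4$ and whose inner faces are triangles. The vertices of the outer cycle are its \emph{corners}. A \emph{chord} is an inner edge joining two corners. A disc is \emph{thin} if it has treewidth at most $4$ after all missing edges between its corners are added. A $2$-coloring is \emph{arboreal} if it has no monochromatic cycle. A coloring of the corners is \emph{extendible} if it extends to an arboreal coloring of the disc.

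Consider a disc with corners $a,b,c,d$, in this order. We call it
\begin{itemize}
\item \emph{even} if every corner coloring in which $a,c$ differ and $b,d$ agree is extendible;
\item \emph{odd} if every corner coloring in which $a,c$ differ and $b,d$ differ is extendible;
\item \emph{flat} if every corner coloring in which $a,c$ agree and $b,d$ differ is extendible.
\end{itemize}
Exchanging the roles of the two diagonals only exchanges ``even'' and ``flat''. So statement~(B) below does not depend on the labeling.

\begin{lemma}\label{le:discs}
Let $D$ be a thin disc.
\begin{itemize}
\item[(A)] If $D$ has three corners, then every corner coloring that uses both colors is extendible.
\item[(B)] If $D$ has four corners, then it has at least two of the properties even, odd, and flat.
\item[(C)] If $D$ has four corners, and $x,y$ are opposite corners not joined by a chord, then $D$ has an arboreal coloring in which $x,y$ have one color, the other two corners have the other color, and no monochromatic path joins $x$ and $y$.
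\end{itemize}
\end{lemma}

Lemma~\ref{le:discs} implies Theorem~\ref{th:dual} as follows. An $n$-vertex triangulation of treewidth at most $4$ is a thin disc, so it has an arboreal coloring by~(A). Each of its $2n-4$ faces has exactly two bichromatic edges. Hence there are $2n-4$ bichromatic edges and $n-2$ monochromatic ones. The latter form a spanning forest with exactly two components, one of each color. The bichromatic edges thus form a minimal edge cut. Its dual is a cycle of length $2n-4$, which is Hamiltonian.

To prove Lemma~\ref{le:discs}, we need a way to divide thin discs. (Tree decompositions of triangulations along cycles are studied in general by Merker, Schneider, and Ueckerdt~\cite{msu}. We give a direct argument for the case we need.)

\begin{lemma}\label{le:divide}
Let $D$ be a thin disc with no chord and with at least one inner vertex. Then some inner vertex $z$ is adjacent to two corners $a$ and $c$, which are opposite if $D$ has four corners, such that the path $(a,z,c)$ divides $D$ into two thin discs.
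\end{lemma}

\begin{proof}
If $D$ has four vertices, then $D=K_4$ and the statement is clear. Otherwise, $D$ together with all edges between its corners is a spanning subgraph of a $4$-tree $T$. The corners lie in a $5$-vertex clique $\Omega$ of $T$. Every disc in $D$ whose corners lie in $\Omega$ is thin, so it suffices to find a suitable $z$ in $\Omega$.

We claim that no inner face $f$ of the induced plane graph $D[\Omega]$ is incident to all five vertices of $\Omega$. Suppose otherwise. Then $f$ is not a face of $D$. As $D[\Omega]$ is induced, every face or edge of $D$ inside $f$ has a vertex inside $f$. Any two faces of $D$ inside $f$ are linked by a sequence of faces in which consecutive ones share an edge inside $f$. So the vertices inside $f$ induce a connected graph, and every vertex of $\Omega$ has a neighbor in it. Contracting this graph gives a $K_6$ minor of $T$, which is impossible.

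If $D$ has four corners, let $z$ be the fifth vertex of $\Omega$. Unless $z$ is adjacent to two opposite corners, $D[\Omega]$ has an inner face excluded by the claim. If $D$ has three corners, then one of the other two vertices of $\Omega$ is adjacent to two corners, as otherwise $D[\Omega]$ again has such a face. \qed
\end{proof}

We now prove Lemma~\ref{le:discs} by induction on the number of inner faces. A single triangle satisfies~(A).

Suppose that a path $(a,z,c)$ divides $D$ into discs $D_1$ and $D_2$. Consider arboreal colorings of $D_1$ and $D_2$ that agree on this path. We use the following \emph{gluing rule}: their union is arboreal, unless $a,c$ have one color, $z$ has the other color, and both $D_1$ and $D_2$ contain a monochromatic path from $a$ to $c$. Indeed, for each color, the two forests intersect in a subpath of $(a,z,c)$, in the empty graph, or in the two vertices $a$ and $c$ alone. Only the last case can create a cycle.

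\smallskip\noindent{\bf Three corners $a,b,c$ and an inner vertex.}
By Lemma~\ref{le:divide}, after relabeling, $D$ divides into thin discs $D_1$ with corners $a,b,c,z$ and $D_2$ with corners $a,z,c$. Note that $ac$ is not a chord of $D_1$.

Suppose that $a$ and $c$ have different colors. By~(B), the disc $D_1$ is even or odd, so some color for $z$ makes the corner coloring of $D_1$ extendible. Suppose instead that $a$ and $c$ have the same color, so that $b$ has the other one. Then color $D_1$ by~(C) applied to $a,c$. In both cases, color $D_2$ by~(A) and apply the gluing rule.

\smallskip\noindent{\bf Four corners $a,b,c,d$ and a chord, say $bd$.}
The chord divides $D$ into two thin discs with three corners each. They share just one edge. So, by~(A), every corner coloring in which $abd$ and $cbd$ are mixed is extendible. In particular, $D$ is odd and flat. Statement~(C) concerns only the pair $a,c$. It holds because every path from $a$ to $c$ meets $b$ or $d$.

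\smallskip\noindent{\bf Four corners $a,b,c,d$ and no chord.}
By Lemma~\ref{le:divide}, after relabeling, $D$ divides into thin discs $D_1$ with corners $a,b,c,z$ and $D_2$ with corners $a,z,c,d$. Neither has the chord $ac$. We use the terms even, odd, and flat for $D_1$ and $D_2$ with respect to these labelings.

\emph{We prove (B).} When $a$ and $c$ have different colors, any two arboreal colorings that agree on $(a,z,c)$ can be glued. Hence $D$ is even if $D_1,D_2$ are both even or both odd. Also, $D$ is odd if one of them is even and the other is odd. By induction, each of $D_1,D_2$ is even or odd, so $D$ is even or odd.

If one of $D_1,D_2$ is not flat, then it is both even and odd, and therefore so is $D$. Otherwise both are flat, and we show that $D$ is flat. By symmetry, let $a,c,d$ be white and let $b$ be black. Color $z$ black. Color $D_1$ by~(C) applied to $a,c$, and color $D_2$ using its flatness. The gluing rule applies, since $D_1$ has no white path from $a$ to $c$.

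\emph{We prove (C).} Let $a,c$ be white and let $b,d$ be black. For the pair $a,c$, color $z$ black and apply~(C) to $a,c$ in both $D_1$ and $D_2$.

For the pair $b,d$, suppose first that $bz$ is not a chord of $D_1$. Color $z$ black, apply~(C) to $b,z$ in $D_1$, and apply~(C) to $a,c$ in $D_2$. The union is arboreal by the gluing rule. A black path from $b$ to $d$ would contain a black path from $b$ to $z$ in $D_1$, so there is none. The case in which $dz$ is not a chord of $D_2$ is symmetric.

Finally, suppose that both chords are present, and color $z$ white. The triangles $abz$, $cbz$, $adz$, and $cdz$ are mixed. As in the previous case, the corner colorings of $D_1$ and $D_2$ are extendible, and the extensions can be glued. The white path $(a,z,c)$ separates $b$ from $d$.

This concludes the proof of Lemma~\ref{le:discs} and of Theorem~\ref{th:dual}.

\section{Conclusions}

We proved that planar graphs of treewidth $4$ need not have collinear sets, or equivalently free sets, of linear size. Together with~\cite{many}, this shows that the planar graphs of treewidth at most $k$ have free sets of linear size if and only if $k\leq3$.

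We have not determined the exact order of growth for treewidth $4$. Our upper bound is $O(n(\log\log n)^2/\log n)$, and Theorem~\ref{th:dual} shows that it cannot be improved by exhibiting triangulations with short dual cycles. Is the right order $n/\log n$, up to lower-order factors?

Our examples have vertices of large degree and many separating triangles. This suggests two further questions. The first is the other threshold left open in~\cite{survey}: Do all planar graphs of maximum degree at most $6$ have free sets of linear size? The second is whether all $4$-connected triangulations do.

\begin{thebibliography}{9}

\bibitem{aefg}
P.~Angelini, W.~Evans, F.~Frati, and J.~Gudmundsson.
SEFE with no mapping via large induced outerplane graphs in plane graphs.
arXiv:1309.4713, 2013.

\bibitem{untangle}
P.~Bose, V.~Dujmovi\'c, F.~Hurtado, S.~Langerman, P.~Morin, and D.~R.~Wood.
A polynomial bound for untangling geometric planar graphs.
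\emph{Discrete Comput. Geom.}, 42(4):570--585, 2009.

\bibitem{many}
G.~Da~Lozzo, V.~Dujmovi\'c, F.~Frati, T.~Mchedlidze, and V.~Roselli.
Drawing planar graphs with many collinear vertices.
\emph{J. Comput. Geom.}, 9(1):94--130, 2018.

\bibitem{free}
V.~Dujmovi\'c, F.~Frati, D.~Gon\c{c}alves, P.~Morin, and G.~Rote.
Every collinear set in a planar graph is free.
\emph{Discrete Comput. Geom.}, 65(4):999--1027, 2021.

\bibitem{dm}
V.~Dujmovi\'c and P.~Morin.
Dual circumference and collinear sets.
\emph{Discrete Comput. Geom.}, 69(1):26--50, 2023.

\bibitem{survey}
V.~Dujmovi\'c and P.~Morin.
Free sets in planar graphs: History and applications.
arXiv:2403.17090, 2024.

\bibitem{gw}
B.~Gr\"unbaum and H.~Walther.
Shortness exponents of families of graphs.
\emph{J. Combin. Theory Ser. A}, 14(3):364--385, 1973.

\bibitem{msu}
L.~Merker, S.~Schneider, and T.~Ueckerdt.
Characterizing fixed-treewidth planar graphs.
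arXiv:2611.14327, 2026.

\bibitem{rv}
A.~Ravsky and O.~Verbitsky.
On collinear sets in straight-line drawings.
In \emph{WG 2011}, LNCS 6986, pages 295--306. Springer, 2011.

\end{thebibliography}

\end{document}
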